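# Fourier's law for the Bricmont–Kupiainen closure equations at arbitrary bath temperatures and friction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bricmont and Kupiainen derived Fourier's law from a closure of the correlation hierarchy of an anharmonic crystal. Their theorem requires a temperature difference much smaller than the square of the anharmonicity λ, and a friction that vanishes as the system grows. We remove both restrictions. For any two bath temperatures, any friction, small λ and large system size, the same equations have a positive definite solution that obeys Fourier's law with conductivity $\kappa/(\lambda T)^2$. Its inverse temperature is affine up to $O(\lambda^2)$.

## 1. Introduction

### 1.1 The equations

Let $d\ge3$, $\Lambda=\mathbb Z_{2N}\times\mathbb Z^{d-1}$ and $\omega=m^2-\Delta$, so that $\omega(k)=m^2+2\sum_j(1-\cos k^j)$. The crystal has Hamiltonian $\frac12\sum p_x^2+\frac12(q,\omega^2q)+\frac\lambda4\sum q_x^4$. Langevin baths with friction γ and temperatures $T_1,T_2$ act on the hyperplanes $x^1=0$ and $x^1=N$. Let Γ be γ times the indicator of these hyperplanes, and let $T_b$ be the bath temperature on them. Put

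$$G=\begin{pmatrix}Q&J\\J^T&P\end{pmatrix},\qquad \mathbf A=\begin{pmatrix}0&1\\-\omega^2&0\end{pmatrix},\qquad \boldsymbol\Gamma=\begin{pmatrix}0&0\\0&\Gamma\end{pmatrix}.$$

The closure equation for the stationary covariance $G$ is [1, (4.9)–(4.10)]

$$(\mathbf A-\boldsymbol\Gamma)G+G(\mathbf A-\boldsymbol\Gamma)^T+\begin{pmatrix}0&n_1^T\\ n_1&n_2+n_2^T\end{pmatrix}+2T_b\boldsymbol\Gamma=0,\tag{1}$$

$$n_l(x,y)=18\lambda^2\lim_{\mu\downarrow0}\int_0^\infty\! e^{-\mu t}\sum_{z\in\Lambda}K(x,z)^2\big[\dot K(x,z)\,\partial_t^{l-1}K_0(y,z)-\dot K_0(x,z)\,\partial_t^{l-1}K(y,z)\big]dt,$$

where $K=\cos(\omega t)Q+\omega^{-1}\sin(\omega t)J^T$ and $K_0=\omega^{-2}\cos\omega t$. (In the component form [1, (4.13)] of this equation, $\omega^2Q$ should read $Q\omega^2$.)

We identify $z\in\mathbb Z_{2N}$ with $(z,0)\in\Lambda$. The kinetic temperature and the heat current are

$$\mathsf T(z)=P(z,z),\qquad j(z)=(\omega J+J\omega)(z,z+1).$$

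### 1.2 Previous results

Write $\tau=|T_1-T_2|$. To my knowledge, the best result on (1) is still that of Bricmont and Kupiainen [1], summarized in [2]. For large $m$, small λ and $N>N(\lambda)$, they construct a locally unique solution obeying Fourier's law, under two further assumptions:

- $\tau<\tau(\lambda)$, where $\tau(\lambda)\ll\lambda^2$;
- $\gamma=N^{-1+a}$ for a small $a>0$.

They identify the conductivity $c/(\lambda T)^2$ and the affine profile of $1/T$, with corrections $O(\lambda^2\tau)$ to the profile. The curvature of that profile is of order $\tau^2$, so in their range it is smaller than the error.

The $(\lambda T)^{-2}$ law is also the prediction of kinetic theory [5, 6]. The rigorous results [3, 7] treat the phonon Boltzmann equation near a global equilibrium and without baths. See [8] for a recent review.

### 1.3 The result

All integrals over tori and their subgroups use Haar probability measure. Let $L$ be the linearized phonon Boltzmann operator

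$$Lf=\pi\omega\int dk_1dk_2\,\frac{\delta(\omega+\omega_1-\omega_2-\omega_3)}{(\omega\omega_1\omega_2\omega_3)^2}\,(\omega f+\omega_1f_1-\omega_2f_2-\omega_3f_3),\tag{2}$$

where $k_3=k+k_1-k_2$ and a subscript $i$ means evaluation at $k_i$. Apart from textbook results, we use one fact from the literature.

**Fact** ([3, Prop. 2.1(d)], based on [4]; the operator there is $\frac94\omega^{-1}L\omega$). *$L$ is bounded, self-adjoint and nonnegative on $L^2(\mathbb T^d)$. Its kernel is spanned by $1$ and $\omega^{-1}$, and the rest of its spectrum is bounded away from $0$. The coefficient $\nu(k)$ of $f(k)$ in (2) is continuous and strictly positive.*

Let $\mathsf v=2\sin k^1$ and $\nabla f(z)=f(z+1)-f(z)$. Define

$$\kappa=\tfrac49\langle\mathsf v,L^{-1}\mathsf v\rangle>0,\qquad \frac1{T_*(z)}=\frac1{T_1}+\frac{|z|}N\Big(\frac1{T_2}-\frac1{T_1}\Big)\quad(|z|\le N).$$

**Theorem.** *Let $d\ge3$ and $m^2>2d$. There are $b,\sigma>0$ with the following property. For every compact interval $I\subset(0,\infty)$ and every $\bar\gamma<\infty$ there are $\lambda_0,C>0$ such that, whenever*

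$$T_1,T_2\in I,\qquad 0<\lambda\le\lambda_0,\qquad 0<\gamma\le\bar\gamma,\qquad N\gamma\ge\lambda^{-b},$$

*equation (1) has a solution $G$ satisfying (a)–(d).*

*(a) Local equilibrium. In operator norm on $\ell^2(\Lambda)^2$,*
$$\big\|\operatorname{diag}(\omega,1)\,G\operatorname{diag}(\omega,1)-T_*\big\|\le C\lambda^2\tau .$$
*In particular $G$ is positive definite and $\sup_z|\mathsf T(z)-T_*(z)|\le C\lambda^2\tau$.*

*(b) Current. $j(z)$ equals a constant $j$ for $0\le z<N$, and*
$$\Big|Nj-\frac{\kappa}{\lambda^2}\Big(\frac1{T_2}-\frac1{T_1}\Big)\Big|\le C\tau .$$

*(c) Fourier's law on the lattice scale.*
$$\frac1N\sum_{z=0}^{N-1}\Big|\,j+\frac{\kappa}{\lambda^2\,\mathsf T(z)^2}\nabla\mathsf T(z)\Big|^2\le C\lambda^{2\sigma}j^2 .$$

*(d) Local uniqueness. $G$ is the only solution arising from the neighbourhood $\mathcal U$ of local equilibrium defined in Section 5.*

Compared with [1], the following points are new.

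- The ratio $T_1/T_2$ is arbitrary and does not depend on λ. The nonlinearity of the temperature profile therefore exceeds the error.
- The friction may be any fixed number. The choice $\gamma=N^{-1+a}$ is also covered.
- The threshold for $N$ is polynomial in $1/\lambda$, and $G$ is shown to be a true covariance.

As in [1], the closure itself is an uncontrolled approximation of the dynamics, λ is small, and uniqueness is local. We do not prove that $Nj$ converges at fixed λ. Our norms differ from those of [1], and we do not reproduce its pointwise bounds in Fourier space.

The local equilibria, the two conservation laws and the symmetrization used in Section 4 come from [1]. The main new step is a stability estimate around a non-constant profile (Proposition 9). Its proof adapts the $L^2$–$L^\infty$ strategy of kinetic theory [9], the splitting behind velocity averaging [10], and Combes–Thomas weights [11].

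## 2. Notation and reformulation

Put $\epsilon=9\lambda^2/4$ and $\alpha=1/50$. Constants $C,c$ depend only on $d,m,I,\bar\gamma$. The symbol $C_\epsilon$ denotes $C$ times a negative power of ε depending only on $d$. The absolute exponent $\sigma\in(0,\alpha/2]$ may be decreased finitely many times. We choose $b$ so large that

$$N\gamma\ge\epsilon^{-4},\qquad C_\epsilon N^{-\sigma}\le\epsilon\tag{3}$$

for the finitely many $C_\epsilon$ that occur.

**Functions of $z$.** For φ on $\mathbb Z_{2N}$, let $\|\varphi\|$ be the $\ell^2$ norm, $|\varphi|_b$ the $\ell^2$ norm on $\{0,N\}$, and $\hat\varphi(p)=\sum_ze^{-ipz}\varphi(z)$. Set

$$\|\varphi\|_{\mathcal A}=\|\varphi\|_\infty+\sqrt N\|\nabla\varphi\|,\qquad \|\varphi\|_\sharp=\|\nabla\varphi\|+\epsilon\sqrt\gamma\,|\varphi|_b .$$

The first is an algebra norm. Cauchy–Schwarz and (3) give

$$\int dp\,(1+N|p|)^{1/4}|\hat\varphi(p)|\le C\|\varphi\|_{\mathcal A}\le C\sqrt N\|\varphi\|_\sharp,\qquad |\varphi|_b\le\epsilon\sqrt N\|\varphi\|_\sharp .\tag{4}$$

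Here $|p|$ is the distance to $2\pi\mathbb Z$.

**Kernels.** All kernels on $\Lambda\times\Lambda$ are invariant under transverse translations. Write $k=(\mathrm k,\mathbf k)\in\frac\pi N\mathbb Z_{2N}\times\mathbb T^{d-1}$, identify $p$ with $(p,0)$, and let $H=L^2(dk)$. The symbol of a kernel $Y$ and its Fourier transform are

$$Y_z(k)=\sum_{x\in\Lambda}e^{-ik(x-z)}Y(x,z),\qquad \hat Y(p,k)=\sum_{z\in\mathbb Z_{2N}}e^{-ipz}Y_z(k).$$

Functions $h(k)$ act by convolution and functions $\chi(z)$ by multiplication. Then

$$\widehat{hY}=h(k)\hat Y,\quad \widehat{Yh}=h(k-p)\hat Y,\quad (Y\chi)_z=\chi(z)Y_z,$$
$$\widehat{Y^T}(p,k)=\hat Y(p,p-k),\quad \widehat{Y^*}(p,k)=\overline{\hat Y(-p,k-p)}.$$

Operators on $H$ act on kernels through their symbols. We use the norms

$$\|Y\|^2=\sum_z\|Y_z\|_H^2=\|\hat Y\|_{L^2}^2,\qquad |Y|_b^2=\|Y_0\|_H^2+\|Y_N\|_H^2,$$
$$\|Y\|_{\mathcal X}^2=\int dp\,d\mathrm k\,\|\hat Y(p,\mathrm k,\cdot)\|^2_{C^\alpha},\qquad |Y|_0=\|\hat Y\|_{L^1},\qquad |Y|_1=\big\||p|\hat Y\big\|_{L^2_pL^1_k}.$$

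The $\mathcal X$ norm dominates $\|Y\|$. It also dominates the operator norm, because it bounds the Hilbert–Schmidt norm of every fibre with fixed $\mathbf k$.

**Block kernels.** For a real $2\times2$ block kernel $X$, put

$$X_+=X_{11}+iX_{21},\quad X_-=X_{22}-iX_{12},\quad F=\tfrac12(X_++X_-),\quad D=\tfrac12(X_+-X_-).$$

We use the real inner product with $\|X\|^2=\|F\|^2+\|D\|^2=\frac12\sum\|X_{ij}\|^2$. Transposition acts by $(F,D)\mapsto(F^*,D^T)$. Define a skew-adjoint operator $\mathcal T$ by

$$\mathcal T:(F,D)\mapsto\big(i(\omega F-F\omega),\ i(\omega D+D\omega)\big).$$

It commutes with transposition and maps block diagonal kernels to block off-diagonal ones.

Let $\iota_0Z$ be the block kernel with $X_+=0$ and $X_-=Z$, and let $\iota Z=\iota_0Z+(\iota_0Z)^T$. Then $\iota Z$ has $F=\frac12(Z+Z^*)$ and $D=-\frac12(Z+Z^T)$. For symmetric $X$,

$$\langle X,\iota Z\rangle=\operatorname{Re}\langle X_-,Z\rangle .$$

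Set $X=\operatorname{diag}(\omega,1)G\operatorname{diag}(\omega,1)$ and $W=\omega^{-1}X_+\omega^{-1}=Q+i\omega^{-1}J^T$. Equation (1) becomes

$$\mathcal F(X):=\mathcal TX+\iota\big((X_--T_b)\Gamma\big)-\epsilon\,\iota\mathcal K(W)=0,\qquad \epsilon\mathcal K=n_2^T-i\omega n_1^T.\tag{5}$$

The 11 block of $\mathcal F(X)$ is $-\omega(J+J^T)\omega$. We call a symmetric $X$ *admissible* if $J^T=-J$.

Write $W^+=W$ and $W^-=\overline W$. Inserting $K=\frac12\sum_se^{-is\omega t}W^s$ in the definition of $n_l$ gives $\hat{\mathcal K}(p,\cdot)=\sum_ze^{-ipz}\mathsf K_p[W^+_z,W^-_z]$, where

$$\mathsf K_p(k_4)=\sum_{s_1,s_2,s_3=\pm}\int dk_1dk_2\,\frac{s_3s_4\,\omega_3\omega_4\,W_1W_2\,(\omega_3^{-2}W_4-\omega_4^{-2}W_3)}{i\Omega+0}.\tag{6}$$

Here $s_4=+$, $\sum_1^4k_i=p$, $W_i=W_z^{s_i}(k_i)$ and $\Omega=\sum_1^4s_i\omega_i$. The same formula with $s_4=-$ gives $\overline{\mathcal K}$.

Put $\Sigma=\sum_1^4s_i$. If $\Sigma\ne0$, then $|\Omega|\ge2m^2-4d>0$.

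## 3. The collision term

### 3.1 Hölder bounds

For $x,y\in\mathbb T^{d-1}$ and signs $s_i$, let $\mathsf e(x)=-2\sum\cos x_j$ and

$$\Omega(x,y)=c+s_1\mathsf e(x)+s_2\mathsf e(q+y-x)+s_3\mathsf e(q'-y).$$

**Lemma 1.** *We have $\Omega\neq0$ almost everywhere. Let $|f|_\alpha=\sup_y\|f(\cdot,y)\|_{C^\alpha}$. The limit $\lim_{\mu\downarrow0}\int f\,(i\Omega+\mu)^{-1}dx\,dy$ exists uniformly in $(c,q,q')$. As a function of these parameters it has $C^\alpha$ norm at most $C|f|_\alpha$.*

*Proof.* **One coordinate.** The function $\Omega-c$ is a sum of $d-1\ge2$ functions of independent pairs $(x_j,y_j)$. After translations, each has the form $2[\cos x+\cos(y-x)+\cos(q'-y)]$. Its characteristic function is

$$\phi(t)=\int dy\,e^{2it\cos(q'-y)}J_0\big(4t\cos\tfrac y2\big).$$

Let $t\ge1$. The set $|\cos\frac y2|\le h$ contributes $O(t^{-1/2}h^{1/2})$. Elsewhere we use $J_0(s)=|s|^{-1/2}\sum_\pm c_\pm e^{\pm i|s|}+O(|s|^{-3/2})$.

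The resulting phases are $2\cos(q'-y)\pm4\cos\frac y2$. By a Vandermonde determinant, their derivatives of orders 2 to 5 are never simultaneously small, uniformly in $q'$. The amplitudes have variation $O((th)^{-1/2})$. Van der Corput's lemma gives

$$|\phi(t)|\le C\big(t^{-1/2}h^{1/2}+(th)^{-1/2}t^{-1/5}+(th)^{-3/2}\big)\le Ct^{-3/5}\qquad(h=t^{-1/5}).$$

By Hausdorff–Young, each summand has a density that is uniformly bounded in $L^{9/4}$.

**The region of small gradient.** Up to sign and translations, $\partial_{x_1}\Omega=4\cos\frac{y_1}2\sin(\frac{y_1}2-x_1)$. So $S_\varrho=\{|\partial_{x_1}\Omega|\le2\varrho\}$ has measure $O(\varrho^{1/2})$. By interpolation between $L^1$ and $L^{9/4}$, the density of the first summand restricted to $S_\varrho$ has $L^2$ norm $O(\varrho^{1/20})$. Convolving with the second density, which is bounded in $L^2$, shows that the image under Ω of Lebesgue measure on $S_\varrho$ has density at most $C\varrho^{1/20}$. Taking $\varrho=2$ gives the first assertion.

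**Dyadic times.** For $\psi\in C_c^\infty([\frac12,2])$ and $R\ge1$, put $k_R(s)=\int\psi(t/R)e^{-its}dt$. Then $k_R=R^{-1}\tilde k_R'$, and both $|k_R|$ and $|\tilde k_R|$ are at most $C\|\psi\|_{C^2}R/(1+R^2s^2)$.

Insert in $\int fk_R(\Omega)$ a smooth dyadic partition into the regions $\varrho/2\le|\partial_{x_1}\Omega|\le2\varrho$. In each region, mollify $f$ in $x_1$ at a scale $h\le1$ and integrate the smooth part by parts in $x_1$. The contribution is at most

$$C\varrho^{1/20}\big(h^\alpha+R^{-1}\varrho^{-2}h^{\alpha-1}\big)|f|_\alpha .$$

The choice $h=(R\varrho^2)^{-1}$ gives $C\varrho^{1/20-2\alpha}R^{-\alpha}|f|_\alpha$. If $R\varrho^2<1$, the same bound holds without mollification. Since $2\alpha<1/20$, we can sum over ϱ:

$$\Big|\int fk_R(\Omega)\Big|\le C\|\psi\|_{C^2}R^{-\alpha}|f|_\alpha .$$

A derivative in $(c,q,q')$ multiplies the integrand by $t$ and by a smooth function, so it costs a factor $CR$.

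Finally write $(i\Omega+\mu)^{-1}=\int_0^\infty e^{-it\Omega-\mu t}dt$ and decompose dyadically in $t$. The functions $\psi(t)e^{-\mu Rt}$ are uniformly bounded in $C^2$. Also $\sum_R\min(R^{-\alpha},hR^{1-\alpha})\le Ch^\alpha$. This gives convergence and the Hölder bound. ∎

Fix the longitudinal momenta in (6). Consider the transverse integral $\mathsf I(\mathbf k_4)=\int\phi_1(\mathbf k_1)\phi_2(\mathbf k_2)\phi_3(\mathbf k_3)(i\Omega+0)^{-1}$. Lemma 1 gives

$$\|\mathsf I\|_{C^\alpha}\le C\prod_i\|\phi_i\|_{C^\alpha},\qquad \|\mathsf I\|_{C^\alpha}\le C\|\phi_1\|_{C^2}\|\phi_2\|_{C^2}\|\phi_3\|_\infty .\tag{7}$$

For the first bound take $x=\mathbf k_1$ and $y=\mathbf k_1+\mathbf k_2$. The amplitude then depends on $\mathbf k_4$ only through $\phi_3(-\mathbf k_4-y)$, so it is $C^\alpha$ in $\mathbf k_4$ for the norm $|\cdot|_\alpha$. For the second take $x=\mathbf k_1$ and $y=-\mathbf k_3$.

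Let $\|Y\|_{\mathcal X^1}\le\|Y\|_{\mathcal X}$ be the $\mathcal X$ norm with $L^1_p$ in place of $L^2_p$. The first bound in (7), with Young's inequality in $\mathrm k$ and then in $p$, proves the following.

**Lemma 2.** *$\mathcal K$ is the diagonal of a real trilinear map on $\mathcal X$. Its $\mathcal X$ norm is at most $C$ times the $\mathcal X$ norm of any one argument times the $\mathcal X^1$ norms of the other two.*

### 3.2 Linearization

Let $T,A$ be real functions of $z$, with $\|T\|_{\mathcal A}\le C$ and $\|A\|_{\mathcal A}$ small. Put $u=(T,TA)$. Let $W_u=\sum_{n\ge0}\omega^{-2-n}\,TA^n$ be the kernel with symbol $T/(\omega^2-A\omega)$. By (4), $\|W_u\|_{\mathcal X^1}\le C$. Expanding (6) in $A$, the derivative of $\mathcal K$ at $W_u$ is

$$\mathcal K'(W_u)w=\sum_{n\ge0}\mathcal D_n(w\,T^2A^n),\qquad \mathcal D_n=\mathcal M_n+\mathcal C_n .\tag{8}$$

The loss part $\mathcal M_n$ comes from varying $W_4$. It multiplies $\hat w$ by a function $\mathsf m_n(p,k)$. The gain part $\mathcal C_n$ acts for each $p$ by a linear operator $\mathsf C_{n,p}$ on the pair $\widehat{w^\pm}(p,\cdot)$. After relabelling, $\mathsf C_{n,p}$ is a sum of integrals of $w^{s_3}(k_3)(i\Omega+0)^{-1}$ against products of powers of the $\omega_i$.

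**Lemma 3.** *The following hold with constants at most $C^{n+1}$, uniformly in $N$ and $p$.*

*(a) $\mathsf m_n$ is $C^\alpha$ in $(p,k)$ and depends on $p$ only through $|p-\mathrm k|$.*

*(b) $\mathsf C_{n,p}$ maps $L^1_{\mathrm k}L^\infty_{\mathbf k}$ into $C^\alpha_k$. Hence $\mathcal C_n$ is compact on $\mathcal X$, and for $0<h\le1$,*
$$\|\mathcal C_nw\|_{\mathcal X}\le C^{n+1}\big(h\|w\|_{\mathcal X}+h^{-(d-1)/2\alpha}\|w\|\big).$$

*(c) For $R\ge1$, $\mathsf C_{n,p}$ is the sum of an operator of $L^2$ norm $O(R^{-1/3})$ and an integral operator whose kernel has $C^1$ norm $O(R^2)$ in $(p,k_3,k_4)$.*

*Proof.* Parts (a) and (b) follow from (7). The longitudinal variables enter only through $c$ and the smooth amplitudes, so Lemma 1 also gives Hölder continuity in them. Reflecting $\mathrm k_1,\mathrm k_2,\mathrm k_3$ gives the symmetry in (a). The inequality in (b) follows by interpolating the sup norm between $C^\alpha$ and $L^2$.

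For (c), cut the time integral at $R$. The part $t\le R$ has the stated kernel. For the rest, fix $t$ and the longitudinal momenta. Up to bounded Fourier multipliers, the operator on $\ell^2(\mathbb Z^{d-1})$ is multiplication by a product of two free waves with summable initial data. Since $\sup_n|J_n(t)|\le Ct^{-1/3}$, each wave is $O(t^{-2/3})$. Integrating $t^{-4/3}$ over $t\ge R$, and then over the longitudinal momenta, gives the claim. ∎

Let $\mathsf L_nf$ be the $p=0$ fibre of $\mathcal D_n$ applied to the pair $w^s(k)=\omega^{-2}f(sk)$. By (6),

$$\mathsf L_0f(k_4)=\omega_4\sum_{s_1,s_2,s_3}\int\frac{s_3\omega_3\,\big(f(k_4)-f(s_3k_3)\big)}{(\omega_1\omega_2\omega_3\omega_4)^2\,(i\Omega+0)}.$$

Replace $k_i$ by $s_ik_i$, symmetrize in $1,2,3$, and use $\operatorname{Re}(i\Omega+0)^{-1}=\pi\delta(\Omega)$. This gives

$$\mathsf L_0=-L_N+i(\mathsf s+\mathsf S),\qquad \omega^{-2}\mathsf m_0(0,\cdot)=-\nu_N+i\mathsf s .$$

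Here $L_N$ and $\nu_N$ are $L$ and ν with longitudinal integrals replaced by grid sums. The function $\mathsf s$ is real and $C^\alpha$, and $\mathsf S$ is a real operator with property (c).

Put $e=(e_1,e_2)=(1,\omega^{-1})$, and let Π be the orthogonal projection of $H$ onto the span of $e_1,e_2$. The operator $L_N$ is symmetric and annihilates $e_1,e_2$.

The fibre bounds of Lemma 3 also hold with integrals in place of grid sums. So $L$ is an invertible multiplier plus a compact operator on $C^\alpha(\mathbb T^d)$. It is injective on functions odd in $\mathrm k$. Hence

$$g_i=L^{-1}(\mathsf ve_i)\in C^\alpha(\mathbb T^d)\qquad(i=1,2).$$

These functions are real and odd. The matrix $\boldsymbol\kappa_{il}=\langle g_i,\mathsf ve_l\rangle$ is positive definite, and $\boldsymbol\kappa_{11}/\epsilon=\kappa/\lambda^2$.

Regard elements of $H$ as step functions on $\mathbb T^d$. Riemann sums of $C^\alpha$ functions converge at rate $N^{-\alpha}$. With Lemma 3(c), this gives $\|\nu_N-\nu\|_\infty+\|L_N-L\|_{H\to L^2}\le CN^{-\sigma}$. The Fact now implies

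$$\nu_N\ge c,\qquad \langle f,L_Nf\rangle\ge c\|\Pi^\perp f\|_H^2,\qquad \|L_Ng_i-\mathsf ve_i\|_H\le CN^{-\sigma}.\tag{9}$$

### 3.3 Reduction to the fibre $p=0$

The linearized collision term differs from its $p=0$ fibre by errors that the transport operator controls. For a block kernel $X$ define

$$[X]=\|X\|^{1-\sigma}\|\mathcal TX\|^\sigma+N^{-\sigma}\|X\|.$$

Write $F_z=F'_z+iF''_z$ with $F'_z,F''_z$ real functions of $k$.

**Lemma 4.** *Let $w=\omega^{-1}X_+\omega^{-1}$, and let χ be real with $\|\chi\|_{\mathcal A}\le1$. The following quantities are at most $C[X]$:*

*(a) $\|D\|$ and $|X|_1$;*

*(b) $\|\mathcal M_0(w\chi)-(-\nu_N+i\mathsf s)F\chi\|$.*

*If $X$ is symmetric, so are:*

*(c) $\|\mathcal D_n(w\chi)-(\mathsf L_nF)\chi\|$ for $n=0,1$;*

*(d) $\|\mathsf SF''\|$, $\|\mathsf S^*F''\|$, and the $\ell^2_z$ norm of $\langle\phi,F''_z\rangle$ when $\|\phi\|_{C^\alpha}\le1$.*

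*Proof.* We have $\|D\|\le C\|\mathcal TX\|$ and

$$\omega(k)-\omega(k-p)=4\sin\tfrac p2\,\sin(\mathrm k-\tfrac p2).\tag{10}$$

The set $|\sin(\mathrm k-\frac p2)|\le h$ has measure $O(h+1/N)$. Therefore

$$|F|_1\le C(h+1/N)^{1/2}\|X\|+Ch^{-1}\|\mathcal TX\|.$$

Optimizing in $h$ proves (a).

By Lemma 3(a,c), the fibres of $\mathcal M_n$ and $\mathcal C_n$ are Hölder continuous in $p$ as operators on $L^2$. By (4), commuting χ through them costs $CN^{-\sigma}\|X\|$. So we may take $\chi=1$. Also $\|w-\omega^{-2}F\|\le C\|\mathcal TX\|$.

Since $|x-y|^2\le C|\cos x-\cos y|$ on $[0,\pi]$, Lemma 3(a) gives

$$|\mathsf m_n(p,k)-\mathsf m_n(0,k)|\le C|\omega(k)-\omega(k-p)|^{\alpha/2}.$$

Hölder's inequality now proves (b) and the loss part of (c).

For symmetric $X$, the Fourier transform of $\overline F=F^T$ is $\hat F(p,p-k)$. Apply Lemma 3(c), and set $p=0$ both in the smooth kernel and in this shift. The error is at most $C(R^{-1/3}\|F\|+R^2|F|_1)$. Optimizing in $R$ proves (c).

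Finally, $\widehat{F''}(p,k)=\frac1{2i}\big(\hat F(p,k)-\hat F(p,k+p)\big)$. Moving the shift onto φ, or onto the smooth kernel, proves (d) in the same way. ∎

## 4. Local equilibria and conservation laws

Averaging $s_3(\omega_3-\omega_4)$ over permutations of $1,2,3$ gives $\frac13(\Omega-\Sigma\omega_4)$. So, against an integrand symmetric in $1,2,3$, we may replace

$$\frac{s_3(\omega_3-\omega_4)}{i\Omega+0}\quad\text{by}\quad\frac1{3i}\Big(1-\frac{\omega_4\Sigma}{\Omega}\Big).\tag{11}$$

We set $\Sigma/\Omega=0$ when $\Sigma=0$. The right side of (11) is smooth in all momenta. It is even in the $k_i$ jointly and in the $s_i$ jointly.

For $W=W_u$, the last factor of the numerator in (6) equals $AT^{-1}W_3W_4(\omega_4^{-1}-\omega_3^{-1})$. Thus (11) gives

$$\widehat{\mathcal K(W_u)}(p,k)=-i\omega(k)\sum_{n\ge1}b_n(p,k)\,\widehat{T^3A^n}(p),\tag{12}$$

where the $b_n$ are real and even, with $\|b_n\|_{C^2}\le C^n$. In particular the kernel $\mathcal K(W_u)$ is purely imaginary, and it vanishes if $A=0$.

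Let $\operatorname{sym}Y=\frac12(Y+Y^T)$, and let $\mathbb 1$ be the $2\times2$ identity. For $\varphi:\mathbb Z_{2N}\to\mathbb R^2$ put $E\varphi=\operatorname{sym}(\varphi_1+\omega^{-1}\varphi_2)\,\mathbb 1$. The local equilibrium with parameters $u=(T,TA)$ is $\Phi(u)=Eu+\Phi_1(u)$, where

$$\Phi_1(u)=\sum_{n\ge2}\operatorname{sym}(\omega^{-n}\,TA^n)\,\mathbb 1-\epsilon\sum_{n\ge1}\operatorname{diag}\Big(0,\ \operatorname{sym}\big(b_n(0,\cdot)\,T^3A^n\big)\Big).$$

The 12 block of $\mathcal T\operatorname{diag}(0,Y)$ is $-\omega Y$. So the second sum cancels (12) at $p=0$ in

$$\mathcal G(u):=\mathcal T\Phi_1(u)-\epsilon\,\iota\mathcal K(W_u).$$

The kernel $\mathcal G(u)$ is block off-diagonal, so $\langle E\varphi,\mathcal G(u)\rangle=0$ for all φ.

By (10), $\mathcal TE\varphi$ has $D=0$ and $\hat F=\widehat{\nabla\varphi}(p)\cdot\mathsf j(p,k)$, where

$$\mathsf j(p,k)=e^{-ip/2}\sin(\mathrm k-\tfrac p2)\,\big(e(k)+e(k-p)\big)=\mathsf v(k)e(k)+O(|p|).$$

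For symmetric $X$, define the real current $\mathcal J[X]:\mathbb Z_{2N}\to\mathbb R^2$ by $\hat{\mathcal J}(p)=\int\overline{\mathsf j}\,\hat F\,dk$. Then

$$\langle E\varphi,\mathcal TX\rangle=-\sum_z\nabla\varphi\cdot\mathcal J[X],\qquad \big\|\mathcal J[X]-\langle\mathsf ve,F'_z\rangle\big\|\le C|X|_1.\tag{13}$$

The first component is $\mathcal J_1(z)=2\operatorname{Im}F(z+1,z)$. For admissible $X$ this equals $j(z)$.

The collision term conserves energy exactly. The next lemma also bounds its failure to conserve phonon number.

**Lemma 5.** *For admissible $X$,*

$$\langle E\varphi,\iota\mathcal K\rangle=\tfrac12\operatorname{Re}\langle\varphi_2\omega^{-1}-\omega^{-1}\varphi_2,\mathcal K\rangle+\Theta_1(\varphi_2;Q,Q,J)+\Theta_2(\varphi_2;J,J,J).$$

*The first term is at most $C\|\nabla\varphi\|\,\|\operatorname{Re}\mathcal K\|$. The $\Theta_l$ are multilinear. If $Y_3$ is antisymmetric and $Y_1,Y_2$ are both symmetric or both antisymmetric, then*

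$$|\Theta_l(\varphi;Y_1,Y_2,Y_3)|\le C\|\varphi\|_\sharp\|Y_3\|\Big(|Y_1|_0|Y_2|_0+\sqrt N\big(|Y_1|_1|Y_2|_0+|Y_1|_0|Y_2|_1\big)\Big).$$

*Proof.* Subtracting the first term leaves $\sum_z(\varphi_1\vartheta_0+\varphi_2\vartheta_1)$, where $\vartheta_l(z)=(\omega^{-l}\operatorname{Re}\mathcal K)(z,z)$. Average (6) over $s_4=\pm$, integrate against $\omega_4^{-l}$, and exchange the labels 3 and 4 in the term containing $W_4$. This gives

$$\hat\vartheta_l(p)=\frac12\sum_ze^{-ipz}\sum_{s_1,\dots,s_4}\int\frac{s_3s_4\,\omega_3\omega_4^{-1}(\omega_3^{-l}-\omega_4^{-l})}{i\Omega+0}\,W_1W_2W_3 .$$

Hence $\vartheta_0=0$.

For $l=1$, (11) turns the multiplier into $\frac i3s_4\omega_4^{-2}(1-\omega_4\Sigma/\Omega)$. This is odd in $s$. Since $W^s=Q-is\omega^{-1}J$, only terms with one or three factors $J$ survive.

Expand their smooth even multipliers in Fourier series in $(p,k_1,k_2,k_3)$. With $Y^x(z)=Y(z+x,z)$, we obtain forms

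$$\Theta=\sum_{x_0,\dots,x_3}c(x)\sum_z\varphi(z+x_0)\,Y_1^{x_1}(z)Y_2^{x_2}(z)Y_3^{x_3}(z),$$

where $c$ is even, rapidly decreasing and independent of $N$.

If $Y^T=\pm Y$, then $Y^{-x}(z)=\pm Y^x(z-x)$; only the longitudinal part of the shift matters. Average over $x\to-x$ and shift $z$. The inner sum becomes

$$\frac12\sum_zY_3^{x_3}(z)\Big[\varphi(z+x_0)Y_1^{x_1}(z)Y_2^{x_2}(z)-\varphi(z+x_3-x_0)Y_1^{x_1}(z+x_3-x_1)Y_2^{x_2}(z+x_3-x_2)\Big].$$

Telescope the bracket. Then use (4) and the bounds $\|Y^x\|\le\|Y\|$, $\|Y^x\|_\infty\le|Y|_0$ and $\|\nabla Y^x\|\le|Y|_1$. ∎

## 5. The approximate solution and its neighbourhood

Put $u_*=(T_*,0)$ and $\xi=\epsilon^{-1}\nabla(1/T_*)$. Then $\Phi(u_*)=T_*\mathbb 1$. The function ξ is constant on each half of $\mathbb Z_{2N}$ and has size $O(\tau/\epsilon N)$.

Let $Y$ be the Hermitian part of $(\omega^{-1}g_1)\xi$. It is purely imaginary and antisymmetric. Define $r_*$ by $(r_*)_+=Y\omega$ and $(r_*)_-=\omega Y$. Then $r_*$ is admissible and block off-diagonal. Using $\||p|^\alpha\hat\xi\|\le C\|\xi\|^{1-\alpha}\|\nabla\xi\|^\alpha$ and (3), we get

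$$\|r_*\|_{\mathcal X}\le\frac{C\tau}{\epsilon\sqrt N},\qquad \|\mathcal Tr_*\|+[r_*]+\|F(r_*)-g_1\xi\|+|(r_*)_-|_b\le\frac{\epsilon\tau}{\sqrt N}.\tag{14}$$

We measure residuals in the norm

$$\|S\|_*=\|S\|+N^{-1/4}\|S\|_{\mathcal X}+\sup_{\varphi\ne0}\frac{\epsilon\,|\langle E\varphi,S\rangle|}{\|\varphi\|_\sharp}.$$

**Lemma 6.** *Let $X_*=\Phi(u_*)+r_*$ and $S_*=\mathcal F(X_*)$. Then $\|S_*\|_{\mathcal X}\le C\tau\epsilon^{-1}N^{-1/2}$ and $\|S_*\|_*\le C\epsilon\tau N^{-1/2}$.*

*Proof.* Since $T_*=T_b$ at the baths,

$$S_*=\mathcal TEu_*+\mathcal Tr_*+\iota((r_*)_-\Gamma)-\epsilon\,\iota\mathcal K .$$

The argument of $\mathcal K$ is $W_{u_*}+\omega^{-1}(r_*)_+\omega^{-1}$, up to $O(\|\nabla T_*\|)=O(\tau N^{-1/2})$ in $\mathcal X$. Also $\mathcal K(W_{u_*})=0$. Lemma 2 gives the bound in $\mathcal X$.

Lemmas 2 and 4(c), with (14), give

$$\|\mathcal K-(\mathsf L_0g_1)\,\xi T_*^2\|\le C\tau N^{-1/2}.$$

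The function $\mathsf L_0g_1$ is odd and $C^\alpha$. By (9), its real part is $-\mathsf v+O(N^{-\sigma})$ in $H$. Also $\epsilon\xi T_*^2=-\nabla T_*+O(\tau N^{-2})$. Hence, up to $O(\epsilon\tau N^{-1/2})$, both $\epsilon\,\iota\mathcal K$ and $\mathcal TEu_*$ have $(F,D)=(\mathsf v\,\nabla T_*,0)$. This bounds $\|S_*\|$.

It remains to pair $\epsilon S_*$ with $E\varphi$. The terms $\mathcal TEu_*$ and $\iota((r_*)_-\Gamma)$ are block off-diagonal and drop out. By (13) and (14),

$$\big\|\mathcal J[r_*]-\xi\,(\boldsymbol\kappa_{11},\boldsymbol\kappa_{21})\big\|\le C\epsilon\tau N^{-1/2}.\tag{15}$$

Summation by parts and (4) give $\epsilon|\sum\xi\nabla\varphi|\le C\tau N^{-1}|\varphi|_b\le C\epsilon\tau N^{-1/2}\|\varphi\|_\sharp$.

For the collision term, note that $|X_*|_0+\sqrt N|X_*|_1\le C$ and $\|J\|+\|\mathcal K\|\le C\tau\epsilon^{-1}N^{-1/2}$. Lemma 5 then gives $\epsilon^2|\langle E\varphi,\iota\mathcal K\rangle|\le C\epsilon\tau N^{-1/2}\|\varphi\|_\sharp$. ∎

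**The neighbourhood.** A large constant $M$ and then a small constant η are fixed in Section 7. Neither depends on λ, γ or $N$, and $\lambda_0$ is chosen after them. Let $\mathcal V$ be the space of $\varphi:\mathbb Z_{2N}\to\mathbb R^2$ with $\hat\varphi(p)=0$ for $|p|>M\epsilon$. Let $\mathcal U$ be the set of pairs $(u,r)$ with $u\in u_*+\mathcal V$ and $r\in\mathcal X$ symmetric, such that

$$r\perp E\mathcal V,\qquad \|u-u_*\|_\sharp+\epsilon\|r-r_*\|<\eta N^{-1/2},\qquad \|r\|_{\mathcal X}<N^{-3/8}.$$

The pair $(u,r)$ represents the state $X=\Phi(u)+r$. Clearly $(u_*,r_*)\in\mathcal U$. By (4), every point of $\mathcal U$ satisfies

$$\|T-T_*\|_{\mathcal A}+\|A\|_{\mathcal A}\le C\eta,\qquad |A|_b\le C\epsilon .$$

Write $W=W_u+w$ and $\mathcal K(W)=\mathcal K(W_u)+\mathcal K'(W_u)w+\mathcal Q$. For two points $(u^1,r^1)$ and $(u^2,r^2)$ of $\mathcal U$, let δ denote the difference of any quantity between them. Put

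$$v=\delta u,\qquad \rho=\delta r,\qquad V=\|v\|_\sharp .$$

**Lemma 7.** *The following bounds hold:*

$$\|w-\omega^{-1}r_+\omega^{-1}\|_{\mathcal X}\le CN^{-1/2},\qquad \|\delta w-\omega^{-1}\rho_+\omega^{-1}\|_{\mathcal X}\le CV,$$
$$\|\delta\mathcal G\|_{\mathcal X}\le C(\eta+\epsilon)V,\qquad \sqrt\gamma\,|(\delta\Phi_1)_-|_b\le CV,\qquad \|\delta\Phi_-\Gamma\|_{\mathcal X}\le C\epsilon^{-1}V,$$
$$\|\delta\mathcal Q\|_{\mathcal X}\le C\big(N^{-3/8}\|\rho\|_{\mathcal X}+N^{-1/4}V\big).$$

*Proof.* Both $w-\omega^{-1}r_+\omega^{-1}$ and $\mathcal G$ are sums of terms with Fourier transform $\hat\chi(p)\,O(C^{n+1}|p|)$, where $\chi=TA^n$ or $\chi=\epsilon T^3A^n$. In $\mathcal G$, the function $TA^n$ occurs only for $n\ge2$. The first three bounds follow from $\|\nabla\chi\|\le N^{-1/2}\|\chi\|_{\mathcal A}$, the algebra property and (4).

For smooth $h$, the symbol of $\operatorname{sym}(h\chi)$ at a bath is $\chi(z)h+O(\|\nabla\chi\|)$. Since $|A|_b\le C\epsilon$, this gives $|(\delta\Phi_1)_-|_b\le C(\epsilon|v|_b+V)$ and $\|\delta\Phi_-\Gamma\|_{\mathcal X}\le C\gamma(|v|_b+V)$. Now use $\epsilon\sqrt\gamma|v|_b\le V$.

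The last bound follows from Lemma 2, because $\|w\|_{\mathcal X}\le CN^{-3/8}$ and $\|\delta W_u\|_{\mathcal X^1}\le C\sqrt NV$. ∎

## 6. Transport, friction and loss in the Hölder norm

The friction is not small, so it must be inverted together with the transport and loss terms. Fix $u$ from $\mathcal U$ and put $\mathcal MX=\sum_n\mathcal M_n(\omega^{-1}X_+\omega^{-1}T^2A^n)$.

**Lemma 8.** *On symmetric kernels in $\mathcal X$, the operator $\mathcal PX=\mathcal TX+\iota(X_-\Gamma)-\epsilon\,\iota\mathcal MX$ is invertible, and $\|\mathcal P^{-1}\|\le C_\epsilon$.*

*Proof.* On all real block kernels define

$$\mathcal P_0X=\mathcal TX-\epsilon\,\iota_0\mathcal MX-\epsilon\,\big(\iota_0\mathcal M(X^T)\big)^T,\qquad \mathcal P_1X=\mathcal P_0X+\boldsymbol\Gamma X,\qquad \mathcal P_2X=\mathcal P_1X+X\boldsymbol\Gamma .$$

The operator $\mathcal P_2$ commutes with transposition and restricts to $\mathcal P$.

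**The $L^2$ bound.** The operator $\mathsf G=\mathcal P_l-\mathcal P_0$ is self-adjoint, with $0\le\mathsf G\le2\bar\gamma$. For small η, Lemma 4(a,b), (9) and Young's inequality give

$$\langle X,\mathcal P_lX\rangle\ge\langle X,\mathsf GX\rangle+c\epsilon\|X\|^2-C\epsilon\|\mathcal TX\|^2 .$$

On the other hand,

$$\|\mathcal TX\|^2\le C\big(\|\mathcal P_lX\|^2+\langle X,\mathsf GX\rangle+\epsilon^2\|X\|^2\big).$$

For small ε it follows that $\|X\|\le C\epsilon^{-1}\|\mathcal P_lX\|$.

**Fibres.** Complexify, and use the variables $\mathrm k$ and $\mathrm k'=\mathrm k-p$. For each $\mathbf k$, $\mathcal P_l$ acts by a matrix on the finite-dimensional space $\mathfrak H=L^2(d\mathrm k\,d\mathrm k';\mathbb C^4)$. This matrix is $C^\alpha$ in $\mathbf k$ in operator norm, uniformly in $N$. By the $L^2$ bound and continuity, it has an inverse of norm at most $C/\epsilon$ for every $\mathbf k$. Writing $\|\cdot\|_{(0)}$ for the norm of $C^\alpha(\mathbb T^{d-1};\mathfrak H)$, we get

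$$\|X\|_{(0)}\le C\epsilon^{-2}\|\mathcal P_lX\|_{(0)}.\tag{16}$$

This proves invertibility. It remains to move the longitudinal sums outside the Hölder norm.

**Localization.** Define $\|X\|_{(i)}^2=\sum_n\|1_nX\|_{(0)}^2$. For $i=1$, $n\in\mathbb Z_{2N}$ labels the values of $\mathrm k'$. For $i=2$, $n\in\mathbb Z_{2N}^2$ labels the pairs $(\mathrm k,\mathrm k')$. Then $\|X\|_{(0)}\le C\|X\|_{(1)}\le C\|X\|_{(2)}$, and $\|\cdot\|_{(2)}$ is equivalent to the $\mathcal X$ norm. We claim that

$$\|X\|_{(i)}\le C_\epsilon\|\mathcal P_{2-i}X\|_{(i)}\qquad(i=1,2).\tag{17}$$

In $\mathcal P_{2-i}$, only the multiplications by $T^2A^n$ change the label. By (4), $\mathcal P_{2-i}=\sum_yB_y$, where $B_y$ shifts the label by $y$ and $\sum_y|y|^{1/4}\|B_y\|_{(0)\to(0)}\le C$.

For $R\ge1$ put $\theta_a(n)=e^{-|n-a|/R}$ and $\mathsf N(X)^2=\sum_a\|\theta_aX\|_{(0)}^2$. Then

$$\|X\|_{(i)}\le\mathsf N(X)\le CR\|X\|_{(i)},\qquad |\theta_{a-y}-\theta_a|\le\min(1,|y|/R)\,(\theta_{a-y}+\theta_a).$$

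Apply (16) to $\theta_aX$, use $\theta_aB_y=B_y\theta_{a-y}$, and sum the squares over $a$. This gives

$$\mathsf N(X)\le C\epsilon^{-2}\big(\mathsf N(\mathcal P_{2-i}X)+R^{-1/4}\mathsf N(X)\big).$$

Taking $R$ to be a large multiple of $\epsilon^{-8}$ proves (17).

**The baths.** The Fourier transform of $X\Gamma$ is $\gamma\sum_{z=0,N}e^{-i(\mathrm k-\mathrm k')z}X_z(k)$. Each term depends on $\mathrm k'$ only through a phase, so $\|X\boldsymbol\Gamma\|_{(1)}\le C\|X\|_{(0)}$. In the same way, at each fixed $\mathrm k'$, we get $\|\boldsymbol\Gamma X\|_{(2)}\le C\|X\|_{(1)}$. For symmetric $X$ the latter bound also holds for $X\boldsymbol\Gamma=(\boldsymbol\Gamma X)^T$.

Now (16) with $l=2$ bounds $\|X\|_{(0)}$ by $C_\epsilon\|\mathcal PX\|_{\mathcal X}$. Applying (17) with $i=1$ and then $i=2$ gives the same bound for $\|X\|_{(1)}$ and $\|X\|_{(2)}$. ∎

## 7. Stability

**Proposition 9.** *Take two admissible points of $\mathcal U$. Put $S=\delta\mathcal F(X)$ and*

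$$B=|\delta X_-|_b,\qquad \mathfrak d=V+\epsilon\|\rho\|+\sqrt{\epsilon\gamma}\,B .$$

*Then $\mathfrak d\le C\|S\|_*$ and $\epsilon[\rho]\le C\epsilon^{\sigma/2}\|S\|_*$. Moreover,*

$$\|\rho\|_{\mathcal X}\le C_\epsilon\big(\|S\|_{\mathcal X}+(1+\sqrt N\|r^2\|_{\mathcal X})\,\mathfrak d\big).\tag{18}$$

*Proof.* In this proof $F,D$ are the components of ρ. Put

$$\Psi=Ev+\rho,\qquad V_0=N^{-1/2}\|v\|_\infty,\qquad \mathfrak e=(\eta+\epsilon^{\sigma/2})\,\mathfrak d+\|S\|_* .$$

The constants $C$ do not depend on η. Our goal is $\mathfrak d\le C\mathfrak e$.

Subtracting the two expressions (5) gives

$$\mathcal T\Psi+\iota(\delta X_-\Gamma)-\epsilon\,\iota Z=S-\delta\mathcal G,\tag{19}$$

$$Z=\mathcal K'(W_{u^1})\,\delta w+\big(\delta\mathcal K'(W_u)\big)w^2+\delta\mathcal Q .$$

**Step 1: the Hölder norm.** Isolate $\mathcal P\rho$ in (19), with $\mathcal P$ taken at $u^1$. Lemmas 2, 3(b) and 7 give

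$$\|\mathcal P\rho\|_{\mathcal X}\le\|S\|_{\mathcal X}+C\big(\epsilon^{-1}+\sqrt N\|r^2\|_{\mathcal X}\big)V+C(h+N^{-3/8})\|\rho\|_{\mathcal X}+Ch^{-(d-1)/2\alpha}\|\rho\| .$$

Lemma 8, with $h$ a high power of ε, proves (18). Inserting (18) in Lemma 7 gives

$$\|\delta\mathcal Q\|\le C_\epsilon\big(N^{-3/8}\|S\|_{\mathcal X}+N^{-1/4}\mathfrak d\big)\le\mathfrak e .$$

The remaining steps use only $L^2$ norms.

**Step 2: the form of $Z$.** We have $\epsilon\|w^2\|\le CN^{-1/2}$ and $\|v\|_{\mathcal A}\le C\sqrt NV$. So (8) gives $\epsilon\|Z\|\le C(\mathfrak d+\mathfrak e)$. By (19), $\|\mathcal T\rho\|\le C(\epsilon^{-1/2}\mathfrak d+\|S\|_*)$. Therefore

$$\epsilon[\rho]\le C\epsilon^{\sigma/2}(\mathfrak d+\|S\|_*)\le C\mathfrak e.\tag{20}$$

Make the following replacements in $\epsilon Z$. Each costs $O(\mathfrak e)$, by Lemma 7 and the definition of $\mathcal U$.

- In the first term, replace $u^1$ by $u_*$ and $\delta w$ by $\omega^{-1}\rho_+\omega^{-1}$.
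- In the second term, replace $w^2$ by $\omega^{-1}(r_*)_+\omega^{-1}$.
- In the second term, replace $\delta(T^2A^n)$ by $2T_*v_1$ for $n=0$, by $T_*v_2$ for $n=1$, and by $0$ for $n\ge2$.

Lemma 4(c), (14) and (20) now give

$$\epsilon Z=\epsilon(\mathsf L_0F)\,T_*^2+\epsilon\big(2(\mathsf L_0g_1)\,v_1+(\mathsf L_1g_1)\,v_2\big)\,\xi T_*+O(\mathfrak e).\tag{21}$$

The middle term has norm at most $CV_0$. It is not small compared with $\mathfrak d$ when τ is large, and Step 6 deals with it.

**Step 3: approximate conservation.** Both states satisfy

$$|X|_0\le C,\qquad \sqrt N|X|_1\le C(1+\eta/\epsilon),\qquad \|J\|\le C\epsilon^{-1}N^{-1/2}.$$

Their difference satisfies

$$|\delta X|_0\le C\sqrt N\mathfrak d,\qquad |\delta X|_1\le C(V+[\rho]),\qquad \|\delta J\|\le C\mathfrak d/\epsilon .$$

By (12), $\operatorname{Re}Z=\operatorname{Re}\delta\mathcal K(W)$. Apply Lemma 5 and telescope the multilinear forms. For every φ we obtain

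$$\epsilon^2|\langle E\varphi,\iota Z\rangle|\le C\|\varphi\|_\sharp\big(\epsilon^2\|Z\|+(\epsilon+\eta)\mathfrak d+\epsilon[\rho]\big)\le C\mathfrak e\,\|\varphi\|_\sharp .\tag{22}$$

**Step 4: the energy estimate.** Pair (19) with $\epsilon\Psi$. The transport term vanishes by skew-adjointness. The right side is $O(\mathfrak d\mathfrak e)$, because $\delta\mathcal G\perp Ev$.

Since $\Psi=\delta X-\delta\Phi_1$, Lemma 7 shows that the bath term is at least $\frac12\epsilon\gamma B^2-C\epsilon V^2$.

In the collision term, the part paired with $Ev$ is $O(\mathfrak d\mathfrak e)$ by (22). For the part paired with ρ, use (21) and $\epsilon\|D\|\le C\mathfrak e$. The multiplier $i\mathsf s$ does not contribute to $\operatorname{Re}\langle F_z,\mathsf L_0F_z\rangle$. The operator $i\mathsf S$ contributes only $\langle F''_z,\mathsf SF'_z\rangle-\langle F'_z,\mathsf SF''_z\rangle$, which Lemma 4(d) and (20) control. By (9),

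$$\epsilon\|\Pi^\perp F\|+\sqrt{\epsilon\gamma}\,B\le C\mathfrak f,\qquad \mathfrak f:=\sqrt{\mathfrak d\,(V_0+\mathfrak e)}+V_0+\mathfrak e .\tag{23}$$

**Step 5: the conserved modes.** By (19) and (21), $\mathcal T\Psi=U+U_b$, where $U_b$ is the bath term and

$$\|U\|\le C(\epsilon\|\rho\|+V_0+\mathfrak e),\qquad \sup_p\|\hat U_b(p)\|_H\le C\gamma B .$$

The functions $1$ and $\omega^{-1}$ of $\mathbf k$ are linearly independent, uniformly in $\mathrm k$. With (10), this gives, for $a\in\mathbb C^2$,

$$\big\|\big(\omega(k)-\omega(k-p)\big)\,a\cdot e\big\|_H\ge c|p||a|,\qquad \|a\cdot\mathsf j(p,\cdot)\|_H\ge c|a|.\tag{24}$$

For $|p|>M\epsilon$ we have $\hat v(p)=0$. So the first inequality in (24) gives

$$\|\Pi\hat F(p)\|_H\le C\|\Pi^\perp\hat F(p)\|_H+C|p|^{-1}\big(\|\hat U(p)\|_H+\gamma B\big).$$

For $|p|\le M\epsilon$, the condition $\rho\perp E\mathcal V$ says that $\int(e(k)+e(k-p))\hat F\,dk=0$. So $\|\Pi\hat F(p)\|_H\le C|p|\|\hat F(p)\|_{L^1}$ there.

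Integrate over $p$, and use $\int_{|p|>M\epsilon}p^{-2}dp\le C/\epsilon$, Lemma 4(a), (20) and (23). We get

$$\epsilon\|\rho\|\le C\mathfrak f+CM^{-1}\epsilon\|\rho\| .$$

No constant so far depends on $M$. Fix $M$ so large that the last term is absorbed. Then $\epsilon\|\rho\|\le C\mathfrak f$.

Next apply the second inequality in (24) to the $F$ component of $\mathcal TEv=U+U_b-\mathcal T\rho$ on $|p|\le M\epsilon$. This gives

$$\|\nabla v\|\le C\big(\|U\|+\sqrt\epsilon\,\gamma B+\epsilon\|\rho\|\big)\le C\mathfrak f .$$

Finally, $Ev=\delta X-\rho-\delta\Phi_1$ gives

$$|v|_b\le C\big(B+\|\rho\|+|(\delta\Phi_1)_-|_b+\|\nabla v\|\big),$$

so $\epsilon\sqrt\gamma|v|_b\le C\mathfrak f$. Altogether $\mathfrak d\le C\mathfrak f$, and hence

$$\mathfrak d\le C(V_0+\mathfrak e).\tag{25}$$

**Step 6: the macroscopic equation.** We show that $\|v\|_\infty\le C\sqrt N\mathfrak e$ on $[0,N]$. The other half of $\mathbb Z_{2N}$ is treated in the same way.

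First pair (19) with $\epsilon E\varphi$, where φ is supported in $[1,N-1]$. For such φ we have $|(E\varphi)_-|_b\le C\|\nabla\varphi\|$. Also $\epsilon\gamma B\le C\mathfrak e$. By (13) and (22),

$$\epsilon\Big|\sum_z\nabla\varphi\cdot\mathcal J[\rho]\Big|\le C\mathfrak e\|\nabla\varphi\| .$$

Here $\nabla\varphi$ is an arbitrary function of mean zero on $[0,N)$. So there is a constant $\bar{\mathcal J}\in\mathbb R^2$ with

$$\big\|\epsilon\langle\mathsf ve,F'_z\rangle-\bar{\mathcal J}\big\|_{\ell^2[0,N)}\le C\mathfrak e .\tag{26}$$

Next fix $z\in[0,N]$ and $i\in\{1,2\}$, and let $\zeta=1_{[0,z)}$. Pair (19) with the symmetric block kernel Ξ whose components are $(\frac12(g_i\zeta+\zeta g_i),\,0)$. It satisfies

$$\|\Xi\|\le C\sqrt N,\qquad \|\mathcal T\Xi\|+|\Xi_-|_b\le C,\qquad \|\Xi_--g_i\zeta\|\le CN^{(1-\alpha)/2}.$$

By (3), the terms containing $\mathcal T\rho$, Γ, $S$ and $\delta\mathcal G$ are $O(\sqrt N\mathfrak e)$. Up to the same error, the term $\mathcal TEv$ contributes the $i$th component of $\boldsymbol\kappa\,(v(z)-v(0))$.

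Insert (21) in the collision term. By (9) and Lemma 4(d), the function $y\mapsto-\epsilon\operatorname{Re}\langle g_i,\mathsf L_0F_y\rangle$ equals $\epsilon\langle\mathsf ve_i,F'_y\rangle$ up to $O(\mathfrak e)$ in $\ell^2$. Also $-\operatorname{Re}\langle g_i,\mathsf L_0g_1\rangle=\boldsymbol\kappa_{i1}+O(N^{-\sigma})$. Put $h_i=-\operatorname{Re}\langle g_i,\mathsf L_1g_1\rangle$, which is bounded. With (26), we obtain

$$\boldsymbol\kappa\,\big(v(z)-v(0)\big)+\sum_{0\le y<z}\Big[T_*^2\bar{\mathcal J}+\epsilon\xi T_*\Big(2v_1\,\boldsymbol\kappa\binom10+v_2\,h\Big)\Big](y)=O(\sqrt N\mathfrak e).$$

By (4), $|v|_b\le\sqrt N\mathfrak e$. Multiplying by $\boldsymbol\kappa^{-1}$ gives, for some $a\in\mathbb R^2$,

$$v(z)+\sum_{0\le y<z}\mathsf A(y)v(y)=\frac aN\sum_{0\le y<z}T_*(y)^2+O(\sqrt N\mathfrak e),\qquad v(N)=O(\sqrt N\mathfrak e).\tag{27}$$

The matrices $\mathsf A(y)$ are $O(1/N)$ and **upper triangular**. This structure replaces the smallness of τ.

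Let ψ solve $\nabla\psi+\mathsf A_{22}\psi=T_*^2/N$ with $\psi(0)=0$. The factors $1-\mathsf A_{22}(y)$ are positive, and their products over subintervals lie between two positive constants. Hence $0\le\psi\le C$ and $\psi(N)\ge c$.

Gronwall's inequality, applied to the second component of (27), gives $v_2=a_2\psi+O(\sqrt N\mathfrak e)$. Evaluating at $z=N$ gives $a_2=O(\sqrt N\mathfrak e)$, so $v_2=O(\sqrt N\mathfrak e)$ on $[0,N]$. The first component of (27) is now a scalar equation of the same form, and the same argument bounds $v_1$. Thus $V_0\le C\mathfrak e$.

**Conclusion.** By (25), $\mathfrak d\le C(\eta+\epsilon^{\sigma/2})\mathfrak d+C\|S\|_*$. Fix η, and then $\lambda_0$, so small that the first term is absorbed. The bound on $[\rho]$ follows from (20). ∎

## 8. Proof of the Theorem

**Uniqueness.** Every solution of (5) is admissible, so Proposition 9 gives (d).

**Existence.** Fix all parameters. By Lemma 2, the map $\tilde{\mathcal F}(u,r)=\mathcal F(\Phi(u)+r)$ is smooth from $\mathcal U$ to the symmetric kernels in $\mathcal X$. We claim that its derivative is invertible at every admissible point.

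By Lemmas 2 and 3(b), $\mathcal F'(X)$ is the sum of $\mathcal P$, a compact operator, and an operator of norm $O(N^{-3/8})$. By Lemma 8 it is Fredholm of index zero. The constraint $r\perp E\mathcal V$ removes $\dim\mathcal V$ dimensions and the variable $u$ restores them. So $\tilde{\mathcal F}'$ also has index zero.

A vector in the kernel of $\tilde{\mathcal F}'$ preserves admissibility, as the 11 block shows. Apply Proposition 9 to the base point and its displacement by $t$ times this vector. The right side is $o(t)$, so the vector is zero. This proves the claim.

Now consider

$$\tilde{\mathcal F}(u,r)=(1-t)S_*,\qquad 0\le t\le1 .$$

The 11 block of $S_*$ vanishes, so all solutions are admissible. Compare a solution in $\mathcal U$ with $(u^2,r^2)=(u_*,r_*)$. Proposition 9, Lemma 6 and (14) give

$$\|u-u_*\|_\sharp+\epsilon\|r-r_*\|\le\frac{C\epsilon\tau}{\sqrt N},\qquad [r-r_*]\le\frac{C\epsilon^{\sigma/2}\tau}{\sqrt N},\qquad \|r\|_{\mathcal X}\le\frac{C_\epsilon\tau}{\sqrt N}.\tag{28}$$

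For small $\lambda_0$, these bounds keep the solution a fixed distance from the boundary of $\mathcal U$.

The set of $t$ for which a solution exists in $\mathcal U$ contains $0$. It is open by the inverse function theorem. It is closed, because Proposition 9 makes the solution Lipschitz in $t$ and (28) keeps limits inside $\mathcal U$. So it contains $1$, and (1) has a solution satisfying (28).

**Proof of (a).** By (3), (4) and (28), the operator norm of $X-T_*\mathbb 1$ is at most $C\|u-u_*\|_\infty+C\|r\|_{\mathcal X}\le C\epsilon\tau$.

**Proof of (b).** Pair (5) with $E(\varphi_1,0)$, where $\varphi_1$ vanishes at the baths. By (13) and Lemma 5, $j$ is constant on $[0,N)$. The local equilibrium $\Phi(u)$ has $J=0$, so $j=\mathcal J_1[r]$. By (15) and (28),

$$\|j-\boldsymbol\kappa_{11}\xi\|_{\ell^2[0,N)}\le C\tau N^{-1/2}.$$

Both functions are constant on $[0,N)$, so they differ by at most $C\tau/N$. This is (b).

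**Proof of (c).** We have $\mathsf T(z)=X_{22}(z,z)$ and $(r_*)_{22}=0$. Lemma 4(a) and (28) give

$$\|\nabla(\mathsf T-T_*)\|\le C\big(\|u-u_*\|_\sharp+[r-r_*]\big)\le C\epsilon^{\sigma/2}\tau N^{-1/2}.$$

Combine this with (a), (b) and $\epsilon\xi=-T_*^{-2}\nabla T_*+O(\tau N^{-2})$. The left side of (c) is then at most $C\epsilon^\sigma(\tau/\epsilon N)^2$. Finally, (b) gives $|j|\ge c\tau/(\epsilon N)$, which proves (c). ∎
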